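\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ach}[thm]{Achtung!}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{structure*}{Structure}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\up}{\mathord{\uparrow}}

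\title{The Choquet game and LCS-complete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that a sober, compactly Choquet-complete space need not be a $G_\delta$ subspace of any locally compact sober space. This answers a question of de Brecht, Goubault-Larrecq, Jia and Lyu. The counterexample is the set of points of $(\omega_1+1)\times(\omega_2+1)$ having at least one coordinate of cofinality $\omega$. It is a Tychonoff space of weight $\aleph_2$, and we prove that there is no Tychonoff counterexample of smaller weight. In arbitrary weight, we show that a Tychonoff space is compactly Choquet-complete if and only if it is a retract of an LCS-complete space. It follows that LCS-complete spaces are closed neither under retracts nor under open continuous images.
\end{abstract}

\maketitle

\section*{Introduction}

One can call a space complete because it sits well inside a locally compact space, or because a certain game can be won on it. This paper compares the two notions. The comparison has one history in domain theory and another in general topology, so we present it from both sides before stating the results.

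\subsection*{To the domain theorist}
A space is \textbf{LCS-complete} if it is a $G_\delta$ subspace of a locally compact sober space. The class was introduced by de Brecht, Goubault-Larrecq, Jia and Lyu \cite{BGJL}. It contains continuous dcpos with their Scott topology, quasi-Polish spaces and \v{C}ech-complete spaces. Its members are consonant, and continuous valuations on them extend to Borel measures.

The definition refers to an ambient space, and one would like an intrinsic one. There is a natural candidate. Every LCS-complete space is sober and \textbf{compactly Choquet-complete}: in the strong Choquet game, the second player can force her moves to form a neighbourhood base of a compact set \cite{BGJL}. A similar game condition is known to characterize quasi-Polish spaces among countably based $T_0$ spaces \cite{dB}. The following problem was left open in \cite{BGJL}.
\begin{quote}
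\emph{Is every sober, compactly Choquet-complete space LCS-complete?}
\end{quote}
It is asked again, for well-filtered $T_0$ spaces, in the recent study \cite[Question 16.2]{CCC}. We answer both versions in the negative.

\subsection*{To the general topologist}
Among Tychonoff spaces, the game condition belongs to the theory of \textbf{sieve-complete} spaces \cite{CCN,Michael,Topsoe,Telgarsky}. These are known to be more general than \v{C}ech-complete spaces, so they need not be $G_\delta$ in a locally compact \emph{Hausdorff} space. This does not answer the question, because a non-Hausdorff ambient space gives much more room. In fact we show that it gives enough room for every example of weight at most $\aleph_1$. The obstruction that we find at $\aleph_2$ uses no separation property of the ambient space beyond sobriety.

\subsection*{Main results and structure of the paper}
Sec.~\ref{background} collects the definitions and the classical facts that we use. Sec.~\ref{promenade} presents the counterexample.

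\begin{tcolorbox}
\begin{thm*}[Thm.~\ref{main}]
The subspace
\[\{(\alpha,\delta)\in(\omega_1+1)\times(\omega_2+1) : \cf\alpha=\omega \text{ or } \cf\delta=\omega\}\]
is compactly Choquet-complete and is not LCS-complete.
\end{thm*}
\end{tcolorbox}

Sec.~\ref{positive} describes what the game does characterize among Tychonoff spaces, and shows that the weight of the example is optimal in that class.

\begin{tcolorbox}
\begin{thm*}[Thm.~\ref{retracts}]
A Tychonoff space is compactly Choquet-complete if and only if it is a retract of an LCS-complete space.
\end{thm*}
\begin{thm*}[Thm.~\ref{smallweight}]
A Tychonoff space of weight at most $\aleph_1$ is compactly Choquet-complete if and only if it is LCS-complete.
\end{thm*}
\end{tcolorbox}

The technical lemmas are proved in the Toolbox (Sec.~\ref{toolbox}), which depends only on Sec.~\ref{background}. Sec.~\ref{final} lists the questions that remain. All results are theorems of ZFC.

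\section{Background}\label{background}

\subsection{LCS-complete spaces}

\begin{ach}
Compact and locally compact spaces are not assumed to be Hausdorff. \emph{Locally compact} means that each point has a base of compact neighbourhoods.
\end{ach}

\begin{defn}[LCS-complete space]
A space is LCS-complete if it is homeomorphic to a countable intersection of open subsets of a locally compact sober space.
\end{defn}

\begin{defn}[Sober space]
A space is sober if it is $T_0$ and each irreducible closed set is the closure of a point. Here a set is irreducible if it is nonempty and meets the intersection of any two open sets that it meets.
\end{defn}

\begin{defn}[Saturation]
The saturation $\up A$ of a subset $A$ is the intersection of the open sets containing $A$. The set $A$ is saturated if $A=\up A$.
\end{defn}

\begin{rem}[Compact neighbourhoods]\label{interpolation}
The saturation of a compact set is compact. Let $Y$ be locally compact and let $Z\subseteq O\subseteq Y$, with $Z$ compact and $O$ open. Then there is a compact saturated $C$ with $Z\subseteq\inte C$ and $C\subseteq O$. To find it, cover $Z$ by the interiors of finitely many compact subsets of $O$ and saturate their union.
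\end{rem}

\begin{thm}[Sober spaces are well-filtered, {\cite[II-1.21]{GHKLMS}}]\label{wellfiltered}
Let $C_0\supseteq C_1\supseteq\cdots$ be compact saturated subsets of a sober space. An open set that contains $\bigcap_n C_n$ contains some $C_n$. Consequently $\bigcap_n C_n$ is compact, and it is nonempty if every $C_n$ is.
\end{thm}

\subsection{The Choquet game}

\begin{defn}[Strong Choquet game]
The game on a space $X$ has two players, Empty and Nonempty, and rounds indexed by $n\in\omega$. In round $n$, Empty plays an open set $V_n$ and a point $x_n\in V_n$, with $V_n\subseteq U_{n-1}$ if $n>0$. Nonempty answers with an open set $U_n$ such that $x_n\in U_n\subseteq V_n$. A strategy may depend on all earlier moves.
\end{defn}

\begin{defn}[Compactly Choquet-complete space, \cite{BGJL}]
A space is compactly Choquet-complete if Nonempty has a strategy ensuring that $(U_n)_n$ is a base of open neighbourhoods of some nonempty compact saturated set.
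\end{defn}

\subsection{Stationary sets}

\begin{notation}
Ordinals carry the order topology. For $i=1,2$ we put
\[S_i=\{\gamma<\omega_i:\cf\gamma=\omega\}.\]
This is a stationary subset of $\omega_i$.
\end{notation}

\begin{thm}[{\cite[Chap.~8]{Jech}}]\label{fodor}
Let $S$ be a stationary subset of a regular uncountable cardinal $\kappa$, and let $h:S\to\kappa$. Then $h$ is constant on a stationary, hence unbounded, subset of $S$ in each of the following cases:
\begin{enumerate}
\item $h$ takes fewer than $\kappa$ values;
\item $h$ is regressive, that is, $h(\gamma)<\gamma$ for all $\gamma\in S$ (Fodor's lemma).
\end{enumerate}
\end{thm}

\subsection{Literature}
For non-Hausdorff topology we refer to \cite{GHKLMS}, and for the two classes compared here to \cite{BGJL,CCC}. The Choquet game was brought into domain theory by Martin \cite{Martin}, and convergent strategies were studied by Dorais and Mummert \cite{DM}. Complete sieves come from \cite{CCN,Michael}, and their relation to games is due to Tops{\o}e and Telg\'arsky \cite{Topsoe,Telgarsky}. We use one direction of that relation, and prove it in the form we need as Lem.~\ref{sieve}. Building a poset out of finite sets of partial plays, as we do in Sec.~\ref{positive}, is also a known device; see B\k{a}k and Kucharski \cite{BK}.

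\section{Promenade}\label{promenade}

This section is about one space, which we call \emph{the plank}.

\begin{structure*}
Sec.~\ref{plankdef} defines the plank and gives the strategy for Nonempty. Sec.~\ref{plankcomments} explains the obstruction informally. Sec.~\ref{plankproof} proves that the plank is not LCS-complete.
\end{structure*}

\subsection{The plank: definitions and constructions}\label{plankdef}

\begin{thm}\label{main}
Let $K=(\omega_1+1)\times(\omega_2+1)$ and
\[X=\{(\alpha,\delta)\in K:\alpha\in S_1\text{ or }\delta\in S_2\}.\]
Then $X$ is a compactly Choquet-complete Tychonoff space of weight $\aleph_2$, and it is not LCS-complete.
\end{thm}

\begin{rem}[Separation and weight]
The space $K$ is compact Hausdorff, zero-dimensional, and of weight $\aleph_2$. Hence $X$ is Tychonoff, and in particular sober and well-filtered. Its weight is exactly $\aleph_2$ because it contains a copy of $\omega_2+1$.
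\end{rem}

\begin{defn}[Lines and strips]
A \emph{line} is a set of one of the forms
\[\Col_\alpha=\{\alpha\}\times(\omega_2+1)\quad(\alpha\in S_1),\qquad \Row_\delta=(\omega_1+1)\times\{\delta\}\quad(\delta\in S_2).\]
A \emph{strip} around $\Col_\alpha$ is a set $(\xi,\alpha]\times(\omega_2+1)$ with $\xi<\alpha$. A strip around $\Row_\delta$ is a set $(\omega_1+1)\times(\xi,\delta]$ with $\xi<\delta$.
\end{defn}

\begin{rem}[Lines have countable character]\label{character}
Lines are compact, their union is $X$, and strips are clopen in $K$. By the tube lemma, an open subset of $K$ containing a line contains a strip around it. Since the ordinals in $S_1\cup S_2$ have cofinality $\omega$, each line has a decreasing sequence of strips as a neighbourhood base in $K$. We fix one such sequence for each line.
\end{rem}

\begin{prop}\label{strategy}
The plank is compactly Choquet-complete.
\end{prop}
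\begin{proof}
Put $B_{-1}=K$. Suppose that Empty plays $V_n$ and $x_n=(\alpha_n,\delta_n)$. Nonempty chooses a clopen neighbourhood $B_n$ of $x_n$ in $K$ such that:
\begin{itemize}
\item $B_n\subseteq B_{n-1}$ and $B_n\cap X\subseteq V_n$;
\item $B_n\subseteq[0,\alpha_n]\times[0,\delta_n]$;
\item $B_n$ lies in the $n$-th strip of each of the one or two lines through $x_n$.
\end{itemize}
She answers $U_n=B_n\cap X$.

Since $x_{n+1}\in B_n$, the sequences $(\alpha_n)$ and $(\delta_n)$ are non-increasing. So $(x_n)$ is eventually constant, with value $x\in X$. By the third condition, the nonempty compact set $B=\bigcap_nB_n$ lies in a line through $x$. Hence $B\subseteq X$. By compactness of $K$, each open subset of $K$ containing $B$ contains some $B_n$. Thus $(U_n)$ is a neighbourhood base of $B$ in $X$.
\end{proof}

\subsection{The plank: comments}\label{plankcomments}

\begin{rem}[What an ambient space would provide]
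Suppose that $X$ is a $G_\delta$ in a locally compact sober space $Y$. There need be no continuous map between $Y$ and $K$ in either direction. Still, each point $r\in K\setminus X$ determines a closed subset of $Y\setminus X$, its \emph{shadow}. Take a neighbourhood in $Y$ of a column. A neighbourhood of a row need not fit inside it, however small. But a small one does fit \emph{on the shadow of $r$}, for every $r$ near the column, and the required smallness does not depend on $r$. We can therefore pass from columns to rows and back, producing a decreasing sequence of compact subsets of a shadow. If $r$ stays near all the lines that we visit, these sets have a common point, and that point lies in $X$.
\end{rem}

\begin{rem}[Why two cardinals]
The space $Y$ decides how thin each strip must be, and it may use the previous strip to decide. To find a point $r$ that survives, we press down once in $\omega_1$ and once in $\omega_2$. The first step has only $\aleph_1$ possible outcomes, so its outcome can be fixed on a stationary subset of $\omega_2$. This asymmetry is familiar from Kuratowski's free set theorem \cite{Kuratowski}. The argument is also close in spirit to the study of strategies with limited memory in the countable-finite game \cite{Scheepers,Koszmider}.
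\end{rem}

\subsection{Proof of Thm.~\ref{main}}\label{plankproof}

\begin{proof}
By Prop.~\ref{strategy}, it remains to show that $X$ is not LCS-complete. Suppose that $X$ is a subspace of a locally compact sober space $Y$, and that $X=\bigcap_nH_n$ for a decreasing sequence of open sets $H_n\subseteq Y$. Interiors and saturations are taken in $Y$. For $r\in K$, let $\sh(r)\subseteq Y$ be the shadow of $r$ (Def.~\ref{shadowdef}).

\smallskip
\emph{Step 1: neighbourhoods of lines.}
By Rem.~\ref{character} and Lem.~\ref{bases}, each line $Z$ has a decreasing neighbourhood base in $Y$ consisting of compact saturated sets $C(Z,n)\subseteq H_n$. For each $Z$ and $n$, choose a strip $D(Z,n)$ around $Z$ such that
\begin{equation}\label{eq:strip}
D(Z,n)\cap X\subseteq\inte C(Z,n).
\end{equation}

\smallskip
\emph{Step 2: from one line to another.}
Let $Z,Z'$ be lines and let $n\in\omega$. We claim that there is an integer $n'=\nu(Z,n,Z')>n$ such that
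\begin{equation}\label{eq:transition}
C(Z',n')\cap\sh(r)\subseteq C(Z,n)\qquad\text{for all }r\in D(Z,n).
\end{equation}
As $D(Z,n)$ is closed in $K$, there is an open $O\subseteq Y$ with $O\cap X=X\setminus D(Z,n)$. By \eqref{eq:strip}, the open set $O\cup\inte C(Z,n)$ contains $X$, and so it contains $Z'$. Hence it contains $C(Z',n')$ for some $n'>n$. As $D(Z,n)$ is also open in $K$, Lem.~\ref{shadows}(1) gives $O\cap\sh(r)=\emptyset$ for all $r\in D(Z,n)$. This proves \eqref{eq:transition}.

\smallskip
\emph{Step 3: a point that stays in the strips.}
Define ordinals $a(\alpha,n)<\alpha$ and $b(\delta,m)<\delta$ by
\begin{align*}
D(\Col_\alpha,n)&=(a(\alpha,n),\alpha]\times(\omega_2+1),\\
D(\Row_\delta,m)&=(\omega_1+1)\times(b(\delta,m),\delta].
\end{align*}
Put $f(\alpha,n,\delta)=\nu(\Col_\alpha,n,\Row_\delta)$ and $g(\delta,m,\alpha)=\nu(\Row_\delta,m,\Col_\alpha)$. Apply Lem.~\ref{zigzag} to $a,b,f,g$. It gives a point $r=(\rho,\sigma)\in K$, where $\rho$ is a successor and $\cf\sigma=\omega_1$. It also gives lines $Z_i$, alternately columns and rows, and integers $k_i$ such that
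\[k_{i+1}=\nu(Z_i,k_i,Z_{i+1})\quad\text{and}\quad r\in D(Z_i,k_i)\qquad\text{for all }i\in\omega.\]
The point $r$ is not in $X$. It lies in $\cl_KX$, because $S_2\cap\sigma$ is cofinal in $\sigma$ and $(\rho,\delta)\in X$ for all $\delta\in S_2$.

\smallskip
\emph{Step 4: the contradiction.}
Let $E_i=C(Z_i,k_i)\cap\sh(r)$. These sets are compact, since $\sh(r)$ is closed. They are nonempty by \eqref{eq:strip} and Lem.~\ref{shadows}(3), and they decrease by \eqref{eq:transition}. So the sets $\up E_i$ form a decreasing sequence of compact saturated sets, none of which lies in the open set $Y\setminus\sh(r)$. By Thm.~\ref{wellfiltered} there is a point
\[y\in\sh(r)\cap\bigcap_i\up E_i.\]
We have $\up E_i\subseteq C(Z_i,k_i)\subseteq H_{k_i}$, and the sequence $(k_i)$ is strictly increasing. Thus $y\in X$. Since $r\notin X$, this contradicts Lem.~\ref{shadows}(2).
\end{proof}

\section{Retracts and small weight}\label{positive}

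We now build ambient spaces out of strategies. Both constructions place an algebraic domain over each point of a compactification.

\begin{structure*}
Sec.~\ref{setting} fixes the common setting. Sec.~\ref{secretracts} treats arbitrary weight. Sec.~\ref{secsmall} refines the construction in weight at most $\aleph_1$.
\end{structure*}

\subsection{General setting}\label{setting}

Let $X$ be a nonempty, compactly Choquet-complete Tychonoff space of weight at most $\kappa$, with $\kappa$ infinite. (The results below are trivial for the empty space.) Embed $X$ in $[0,1]^\kappa$ and let $K$ be its closure. By Lem.~\ref{sieve} there are a rooted tree $T$, with $|T|\le\kappa$, and open sets $W_t\subseteq K$ for $t\in T$, with $W_t=K$ at the root, such that:
\begin{enumerate}
\item[(S1)] $X\cap\cl_KW_t$ is covered by the sets $W_{t'}$, where $t'$ is a child of $t$;
\item[(S2)] $\bigcap_iW_{t_i}\subseteq X$ for each infinite branch $(t_i)$ starting at the root.
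\end{enumerate}

\begin{defn}[Serving a node]
A finite set $F\subseteq T$ \emph{serves} the node $t$ at $y\in K$ if $t\in F$ and, in addition, either $y\notin\cl_KW_t$ or $y\in W_{t'}$ for some child $t'\in F$ of $t$.
\end{defn}

\begin{rem}\label{serving}
For fixed $F$ and $t$, this is an open condition on $y$. It is preserved when $F$ is enlarged. By (S1), at a point of $X$ every node is served by some finite set.
\end{rem}

\begin{notation}
Let $Q$ be the set of pairs $(F,n)$, where $F$ is a finite subset of $T$ containing the root and $n\in\omega$. We call $n$ the \emph{level} of $(F,n)$.
\end{notation}

\begin{con}[The space of unbounded ideals]\label{G}
Suppose that $(\le_y)_{y\in K}$ is an open family of preorders on $Q$ (Def.~\ref{openfamily}), and that the level is monotone for each of them. By Prop.~\ref{idl}, the space $\Idl_K(Q)$ of pairs $(y,I)$, with $I$ an ideal of $(Q,\le_y)$, is locally compact and sober. Put
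\[G=\{(y,I)\in\Idl_K(Q): \text{the levels of the elements of $I$ are unbounded}\}.\]
For each $n$, having an element of level at least $n$ is an open condition on $(y,I)$. So $G$ is LCS-complete.

If $(y,I)\in G$, then $I$ contains a $\le_y$-increasing sequence with strictly increasing levels. Indeed, given $q\in I$, take an upper bound in $I$ of $q$ and of an element of larger level.
\end{con}

\subsection{Retracts}\label{secretracts}

\begin{thm}\label{retracts}
For a Tychonoff space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is compactly Choquet-complete;
\item there are an LCS-complete space $G$ and an open continuous map $G\to X$ with a continuous section;
\item $X$ is a retract of an LCS-complete space.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Write $(F,n)<_y(F',n')$ if $n<n'$ and $F'$ serves every $t\in F$ at $y$. This implies $F\subseteq F'$, so $<_y$ is transitive by Rem.~\ref{serving}. By the same remark, the reflexive closures $\le_y$ form an open family. Let $G$ be as in Con.~\ref{G}.

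Let $(y,I)\in G$, and take a sequence $(F_0,n_0)<_y(F_1,n_1)<_y\cdots$ in $I$. The root $t_0$ lies in $F_0$ and $y\in W_{t_0}$. If $t_i\in F_i$ and $y\in W_{t_i}$, then $F_{i+1}$ contains a child $t_{i+1}$ of $t_i$ with $y\in W_{t_{i+1}}$. Thus $y\in X$ by (S2), and the projection restricts to a continuous map $\pi:G\to X$.

For $x\in X$, the preorder $(Q,\le_x)$ is directed by Rem.~\ref{serving}. Hence $s(x)=(x,Q)$ defines a section of $\pi$. For each basic open set $\langle D,q\rangle$ of Con.~\ref{idlcon} we have
\[s^{-1}\langle D,q\rangle=D\cap X=\pi(G\cap\langle D,q\rangle).\]
So $s$ is continuous and $\pi$ is open.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. This is known: LCS-complete spaces are compactly Choquet-complete \cite{BGJL}, and the latter class is closed under retracts \cite{CCC}. Here is the argument. Let $G=\bigcap_nH_n$, with $H_n$ open in a locally compact sober space $Y$. Let $\pi:G\to X$ and $s:X\to G$ be continuous with $\pi s=\mathrm{id}$, and put $C_{-1}=Y$. In round $n$, Nonempty chooses a compact saturated $C_n\subseteq H_n\cap\inte C_{n-1}$ such that $s(x_n)\in\inte C_n$ and $C_n\cap G\subseteq\pi^{-1}(V_n)$. She plays $U_n=s^{-1}(\inte C_n)$, which is contained in $V_n$.

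By Thm.~\ref{wellfiltered}, $C=\bigcap_nC_n$ is a nonempty compact subset of $G$. We have $\pi(C)\subseteq V_{n+1}\subseteq U_n$ for all $n$. If $V$ is an open set containing $\pi(C)$, the same theorem gives $n$ with $C_n\cap G\subseteq\pi^{-1}(V)$, and then $U_n\subseteq V$. So $(U_n)$ is a neighbourhood base of $\pi(C)$.
\end{proof}

\begin{cor}
There is a Tychonoff space that is both a retract and an open continuous image of an LCS-complete space, and is not LCS-complete.
\end{cor}
\begin{proof}
Apply Thm.~\ref{retracts} to the plank.
\end{proof}

\subsection{Weight at most $\aleph_1$}\label{secsmall}

\begin{thm}\label{smallweight}
A Tychonoff space of weight at most $\aleph_1$ is compactly Choquet-complete if and only if it is LCS-complete.
\end{thm}

\begin{rem}[What has to change]
The map $\pi$ above may fail to be injective. An increasing sequence in $Q$ mentions only countably many nodes, so when $T$ is uncountable it generates a proper ideal. We enlarge the preorders so that every such sequence becomes cofinal. To do so, we well-order the nodes and allow a finite set to ignore those above its own maximum. The point to check is that enough nodes are still served to produce a branch.
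\end{rem}

\begin{con}[The enlarged preorders]\label{enlarged}
Take $\kappa=\aleph_1$ in Sec.~\ref{setting}. Identify the set $T$ with an ordinal at most $\omega_1$, so that the root is $0$. From now on $\le$ and $\max$, applied to nodes, refer to the order of ordinals and not to the tree order. For each $t\in T$, fix a surjection $e_t:\omega\to[0,t]$.

Say that $(F',n')\in Q$ \emph{handles} $t$ at $y$ if $F'$ serves $t$ at $y$ and $e_t(j)\in F'$ for all $j\le n'$. Write $(F,n)\prec_y(F',n')$ if
\[n<n'\quad\text{and}\quad (F',n')\text{ handles at $y$ every $t\in F$ with }t\le\max F'.\]
Let $\le_y$ be the reflexive and transitive closure of $\prec_y$. The sets $\{y:p\prec_yq\}$ are open by Rem.~\ref{serving}. The sets $\{y:p\le_yq\}$ are unions of finite intersections of these. So $(\le_y)$ is an open family, and the level is monotone for it.
\end{con}

\begin{lem}[Every chain is cofinal]\label{cofinal}
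Let $y\in K$ and let $q_0\prec_yq_1\prec_y\cdots$ be an infinite sequence in $Q$. Then $y\in X$, and each $p\in Q$ satisfies $p\prec_yq_i$ for some $i$.
\end{lem}
\begin{proof}
Write $q_i=(F_i,n_i)$ and $\mu_i=\max F_i$, and put
\[L=\{t\in T: t\le\mu_i\text{ for all sufficiently large }i\}.\]
Call an index $i$ \emph{low} if $\mu_i\le\mu_j$ for all $j\ge i$. Each tail of the sequence $(\mu_i)$ attains its minimum, so there are infinitely many low indices. If $i$ is low, then every $t\le\mu_i$ lies in $L$. In particular $F_i\subseteq L$.

\smallskip
\emph{Claim. If $t\in L$, then $q_i$ handles $t$ at $y$ for all sufficiently large $i$.}

Choose a low index $k$ with $t\le\mu_k$. We have $\mu_k\in F_k$, and $\mu_k\le\mu_i$ for all $i\ge k$. By induction on $i>k$, the pair $q_i$ handles $\mu_k$ at $y$, and so $\mu_k\in F_i$. Now $t=e_{\mu_k}(j)$ for some $j$, and $n_i\to\infty$. Hence $t\in F_i$ for all large $i$. For all large $i$ we therefore have both $t\in F_{i-1}$ and $t\le\mu_i$. The Claim follows from $q_{i-1}\prec_yq_i$.

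\smallskip
Let $t\in L$ with $y\in W_t$. By the Claim, $F_i$ serves $t$ at $y$ for some low index $i$. So $t$ has a child $t'\in F_i\subseteq L$ with $y\in W_{t'}$. Starting from the root, which lies in $L$, we obtain an infinite branch all of whose sets contain $y$. By (S2), $y\in X$.

Finally let $p=(F,n)$. By the Claim, there is a low index $i$ such that $n_i>n$ and $q_i$ handles at $y$ every element of the finite set $F\cap L$. Since $i$ is low, every $t\in F$ with $t\le\mu_i$ lies in $L$. Thus $p\prec_yq_i$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{smallweight}]
One implication is contained in Thm.~\ref{retracts}. For the other, apply Con.~\ref{G} to the preorders of Con.~\ref{enlarged}. We show that
\[G=\{(x,Q):x\in X\}.\]

Let $(y,I)\in G$. Then $I$ contains a $\le_y$-increasing sequence with strictly increasing levels. Each of its steps is a finite nonempty chain of $\prec_y$-steps. Concatenating them gives an infinite $\prec_y$-chain, which lies in $I$ because $I$ is downward closed. By Lem.~\ref{cofinal}, $y\in X$ and $I=Q$.

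Conversely, let $x\in X$. Given $(F,n)\in Q$, Rem.~\ref{serving} provides a finite $F'$ such that $(F',n+1)$ handles every $t\in F$ at $x$. So there is an infinite $\prec_x$-chain. By Lem.~\ref{cofinal} it is cofinal in $(Q,\le_x)$. Hence $Q$ is directed and $(x,Q)\in G$.

The projection $G\to X$ is thus a continuous bijection. It sends $G\cap\langle D,q\rangle$ to $D\cap X$, so it is a homeomorphism.
\end{proof}

\begin{cor}
The least weight of a compactly Choquet-complete Tychonoff space that is not LCS-complete is $\aleph_2$.
\end{cor}
\begin{proof}
Combine Thm.~\ref{main} and Thm.~\ref{smallweight}.
\end{proof}

\begin{exa}[A smaller plank]
The ambient space in Thm.~\ref{smallweight} cannot in general be taken Hausdorff. Consider the dense subspace
\[X'=\{(\alpha,n)\in(\omega_1+1)\times(\omega+1):\alpha\in S_1\text{ or }n<\omega\}.\]
The proof of Prop.~\ref{strategy} applies to it, with the rows indexed by $n<\omega$ and each row as its own strip. So $X'$ is LCS-complete. Its complement is a copy of $(\omega_1+1)\setminus S_1$. This set is uncountable, and its compact subsets are finite, since an infinite set of ordinals accumulates at an ordinal of cofinality $\omega$. Hence the complement is not $\sigma$-compact, and $X'$ is not \v{C}ech-complete.
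\end{exa}

\section{Toolbox}\label{toolbox}

Lemmas \ref{bases}, \ref{shadows} and \ref{zigzag} are used for the counterexample. Lem.~\ref{sieve} and Prop.~\ref{idl} are used for the positive results.

\subsection{Compact sets of countable character}

\begin{lem}\label{bases}
Let $Y$ be locally compact and sober, and let $X=\bigcap_nH_n$ with $H_n$ open in $Y$. Let $Z\subseteq X$ be compact, with a countable neighbourhood base in $X$. Then there is a decreasing sequence of compact saturated sets $C_n\subseteq H_n$ such that $Z\subseteq\inte C_n$ for all $n$, and each open subset of $Y$ containing $Z$ contains some $C_n$.
\end{lem}
\begin{proof}
Choose open sets $O_n\subseteq Y$ whose traces on $X$ form a neighbourhood base of $Z$. Put $C_{-1}=Y$. By Rem.~\ref{interpolation}, we can choose inductively compact saturated sets $C_n$ with
\[Z\subseteq\inte C_n,\qquad C_n\subseteq O_n\cap H_n\cap\inte C_{n-1}.\]
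If $O\subseteq Y$ is open and contains $Z$, then $\bigcap_nC_n\subseteq X\cap\bigcap_nO_n\subseteq O$. By Thm.~\ref{wellfiltered}, $O$ contains some $C_n$.
\end{proof}

\subsection{Shadows}

\begin{defn}[Shadow]\label{shadowdef}
Let $X$ be a subspace both of a Hausdorff space $K$ and of a space $Y$. The shadow of $r\in K$ is the closed subset of $Y$ given by
\[\sh(r)=\bigcap\{\cl_Y(D\cap X): D\text{ is an open neighbourhood of $r$ in $K$}\}.\]
\end{defn}

\begin{lem}\label{shadows}
Let $r\in K$ and let $D$ be an open neighbourhood of $r$ in $K$.
\begin{enumerate}
\item An open subset of $Y$ that misses $D\cap X$ also misses $\sh(r)$.
\item If $r\notin X$, then $\sh(r)\cap X=\emptyset$.
\item If $r\in\cl_KX$, each compact $C\subseteq Y$ containing $D\cap X$ meets $\sh(r)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Such an open set misses $\cl_Y(D\cap X)$.

(2) Let $x\in X$. Choose disjoint open sets $D'\ni r$ and $D''\ni x$ in $K$, and an open $O\subseteq Y$ with $O\cap X=D''\cap X$. Then $x\in O$, and $O$ misses $\sh(r)$ by (1) applied to $D'$.

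(3) The closed sets $\cl_Y(D'\cap X)$, for $D'$ an open neighbourhood of $r$, form a filtered family. Each of them meets $C$, because $D'\cap D\cap X\ne\emptyset$. Since $C$ is compact, their intersection meets $C$.
\end{proof}

\subsection{Pressing down twice}

\begin{lem}\label{zigzag}
Suppose that ordinals $a(\alpha,n)<\alpha$ and $b(\delta,m)<\delta$, and natural numbers $f(\alpha,n,\delta)$ and $g(\delta,m,\alpha)$, are given for all $\alpha\in S_1$, $\delta\in S_2$ and $n,m\in\omega$. Then there are a successor ordinal $\rho<\omega_1$, an ordinal $\sigma<\omega_2$ of cofinality $\omega_1$, and sequences $\alpha_i\in S_1$, $\delta_i\in S_2$, $n_i,m_i\in\omega$ such that, for all $i\in\omega$,
\begin{gather*}
m_i=f(\alpha_i,n_i,\delta_i),\qquad n_{i+1}=g(\delta_i,m_i,\alpha_{i+1}),\\
a(\alpha_i,n_i)<\rho\le\alpha_i,\qquad b(\delta_i,m_i)<\sigma\le\delta_i.
\end{gather*}
\end{lem}
\begin{proof}
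For each $(\delta,m)\in S_2\times\omega$, the map $\alpha\mapsto a(\alpha,g(\delta,m,\alpha))$ is regressive on $S_1$. By Thm.~\ref{fodor}(2), it has a constant value $u(\delta,m)$ on an unbounded subset of $S_1$. Put
\[\rho_\delta=\Big(\sup_{m\in\omega}u(\delta,m)\Big)+1<\omega_1.\]
By Thm.~\ref{fodor}(1), there is a stationary set $S\subseteq S_2$ on which $\rho_\delta$ has a constant value $\rho$.

For each $(\alpha,n)\in S_1\times\omega$, the map $\delta\mapsto b(\delta,f(\alpha,n,\delta))$ is regressive on $S$. So it has a constant value $v(\alpha,n)$ on an unbounded subset of $S$. There are only $\aleph_1$ pairs $(\alpha,n)$. We can therefore choose $\sigma<\omega_2$ of cofinality $\omega_1$ strictly above all the $v(\alpha,n)$. These choices have the following two consequences.
\begin{enumerate}
\item[(i)] For all $\delta\in S$ and $m\in\omega$ there is $\alpha\in S_1$ with $a(\alpha,g(\delta,m,\alpha))<\rho\le\alpha$.
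\item[(ii)] For all $\alpha\in S_1$ and $n\in\omega$ there is $\delta\in S$ with $b(\delta,f(\alpha,n,\delta))<\sigma\le\delta$.
\end{enumerate}
Start from any $\delta_{-1}\in S$ and $m_{-1}=0$. Given $(\delta_{i-1},m_{i-1})$, choose $\alpha_i$ by (i) and put $n_i=g(\delta_{i-1},m_{i-1},\alpha_i)$. Then choose $\delta_i\in S$ by (ii), applied to $(\alpha_i,n_i)$, and put $m_i=f(\alpha_i,n_i,\delta_i)$.
\end{proof}

\subsection{From strategies to sieves}

\begin{lem}[cf.~\cite{Topsoe,Telgarsky}]\label{sieve}
Let $K$ be a compact Hausdorff space of weight at most $\kappa$, with $\kappa$ infinite. Let $X$ be a dense, compactly Choquet-complete subspace. Then there are a rooted tree $T$ of height at most $\omega$, with $|T|\le\kappa$, and open sets $W_t\subseteq K$ for $t\in T$, with $W_t=K$ at the root, such that:
\begin{enumerate}
\item[(S1)] $X\cap\cl_KW_t$ is covered by the sets $W_{t'}$, where $t'$ is a child of $t$;
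\item[(S2)] $\bigcap_iW_{t_i}\subseteq X$ for each infinite branch $(t_i)$ starting at the root.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a base $\mathcal B$ of $K$ of size at most $\kappa$, and a strategy witnessing compact Choquet-completeness. We build $T$ level by level. Each node $t$ carries a finite play that follows the strategy, and whose last answer $U_t$ contains $X\cap\cl_KW_t$. The root carries the empty play, with $U_t=X$.

Let $t$ be given. Call $W\in\mathcal B$ \emph{admissible} if the play of $t$ has an extension by one round, following the strategy, whose last answer contains $X\cap\cl_KW$. For each admissible $W$, add one child $t'$ with $W_{t'}=W$, carrying one such extension. Then $|T|\le\kappa$.

Let $x\in X\cap\cl_KW_t$. Empty may continue the play of $t$ with the set $U_t$ and the point $x$. Let $U$ be the answer. By regularity of $K$, some $W\in\mathcal B$ satisfies $x\in W$ and $X\cap\cl_KW\subseteq U$. This $W$ is admissible, which proves (S1).

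Along an infinite branch, the sets $U_{t_i}$ form a neighbourhood base in $X$ of a compact set $Z\subseteq X$. Let $y\in K\setminus Z$. Choose an open $O\subseteq K$ containing $Z$ with $y\notin\cl_KO$, and then $i$ with $U_{t_i}\subseteq O$. By density of $X$,
\[W_{t_i}\subseteq\cl_K(W_{t_i}\cap X)\subseteq\cl_KO.\]
So $y\notin W_{t_i}$. Hence $\bigcap_iW_{t_i}\subseteq Z$, which proves (S2).
\end{proof}

\subsection{Ideal completions over a base}

The ideals of a preorder form an algebraic domain, whose Scott topology is locally compact and sober \cite{GHKLMS}. We need this fact with a parameter. The construction below is the usual ideal completion, carried out for a preorder in the topos of sheaves on $K$. We give a direct proof.

\begin{defn}[Open family of preorders]\label{openfamily}
Let $K$ be a space and $Q$ a set. A family $(\le_y)_{y\in K}$ of preorders on $Q$ is open if the set $[p\le q]=\{y\in K:p\le_yq\}$ is open for all $p,q\in Q$.
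\end{defn}

\begin{con}[The space $\Idl_K(Q)$]\label{idlcon}
The points of $\Idl_K(Q)$ are the pairs $(y,I)$, where $y\in K$ and $I$ is an ideal of $(Q,\le_y)$, that is, a nonempty, directed, downward closed subset. For $D\subseteq K$ and $q\in Q$, put
\[\langle D,q\rangle=\{(y,I):y\in D,\ q\in I\}.\]
The sets $\langle D,q\rangle$ with $D$ open form a base for a topology. They cover the space because ideals are nonempty. If $(y,I)\in\langle D,p\rangle\cap\langle D',p'\rangle$, take an upper bound $q\in I$ of $p$ and $p'$. Then
\[(y,I)\in\big\langle D\cap D'\cap[p\le q]\cap[p'\le q],\,q\big\rangle\subseteq\langle D,p\rangle\cap\langle D',p'\rangle.\]
The projection $\pi(y,I)=y$ is continuous, since $\pi^{-1}(D)=\bigcup_q\langle D,q\rangle$.
\end{con}

\begin{prop}\label{idl}
If $K$ is compact Hausdorff, then $\Idl_K(Q)$ is locally compact and sober.
\end{prop}
\begin{proof}
We use the following observation twice. If $J\subseteq I$ are ideals of $(Q,\le_y)$, then each open set containing $(y,J)$ contains $(y,I)$.

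\emph{Local compactness.} For $q\in Q$, define $j_q(y)=(y,\{p:p\le_yq\})$. This map is continuous, because $j_q^{-1}\langle D,p\rangle=D\cap[p\le q]$. For closed $E\subseteq K$, the observation gives
\[j_q(E)\subseteq\langle E,q\rangle\subseteq\up j_q(E),\]
so $\langle E,q\rangle$ is compact. Now let $(y,I)\in\langle D,q\rangle$ with $D$ open. Choose a closed neighbourhood $E\subseteq D$ of $y$. Then $\langle E,q\rangle$ is a compact neighbourhood of $(y,I)$ inside $\langle D,q\rangle$.

\emph{Sobriety.} The open sets $\pi^{-1}(D)$ and $\langle K,q\rangle$ distinguish points, so the space is $T_0$. Let $A$ be irreducible and closed. Then $\pi(A)$ is irreducible in a Hausdorff space, so it is a singleton $\{y\}$. Put
\[I=\bigcup\{J:(y,J)\in A\}.\]
This set is nonempty and downward closed. If $p,q\in I$, then $A$ meets $\langle K,p\rangle$ and $\langle K,q\rangle$, hence their intersection. So $p$ and $q$ lie in a common ideal contained in $I$, and $I$ is directed. Every basic neighbourhood of $(y,I)$ meets $A$, so $(y,I)\in A$. By the observation, every point of $A$ is in the closure of $(y,I)$.
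\end{proof}

\section{Final remarks and open problems}\label{final}

\subsection{Beyond Tychonoff spaces}
Thm.~\ref{main} settles the problem as it was posed, for sober spaces and for well-filtered $T_0$ spaces. The two positive theorems use a Hausdorff compactification, and we have not proved them without one.

\begin{question}
Let $X$ be sober and compactly Choquet-complete.
\begin{enumerate}
\item Is $X$ a retract of an LCS-complete space?
\item Is $X$ LCS-complete if its weight is at most $\aleph_1$?
\end{enumerate}
\end{question}

\subsection{Points instead of compact sets}

\begin{rem}[The convergent game]
A companion problem \cite[Question 16.3]{CCC} requires the sets $U_n$ to form a base at a point, and asks for a $G_\delta$ embedding in a continuous dcpo. The plank does not bear on it. Empty can play forever a point of uncountable character, and then $(U_n)$ is not a base at any point. Our proof also makes essential use of large compact sets, since every row has to cross the strips around all the columns.
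\end{rem}

\begin{question}
Is every first countable, compactly Choquet-complete Tychonoff space LCS-complete?
\end{question}

\end{document}
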